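\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\dem}{\noindent{\bf Proof.\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the convergence of the Fourier series of a ball\\ at irrational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}
{\footnotesize In dimension $d\ge5$, the spherical Fourier sums of the indicator function of a ball diverge at every rational point. We study the other points, for $d\ge6$. We give a necessary and sufficient Diophantine condition for the convergence of the Riesz means of order $0<\delta<(d-5)/4$. For the partial sums, this condition has to be corrected by an unbounded arithmetic factor. The corrected condition is necessary and sufficient at every point if $d=6$ or $7$, and outside a set of small dimension if $d\ge8$. For every $d\ge6$, the divergence set has Hausdorff dimension $(d+1)(d-5)/(d-2)$, and infinite measure in that dimension.}
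\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
{\footnotesize Multiple Fourier series, Riesz means, theta series, simultaneous approximation\\ MSC classification: 42B08 (11P21, 11J83)}
\end{quote}

\section{Introduction}

Pinsky, Stanton and Trapa \cite{PST} found in 1993 that the Fourier series of a ball diverges at its centre as soon as the dimension is at least $3$. To fix notation, let $0<a<1/2$, and let $f$ be the $\Z^d$-periodic function which, on $[-\frac12,\frac12]^d$, equals $1$ for $|x|<a$, $\frac12$ for $|x|=a$ and $0$ for $|x|>a$. Its Fourier coefficients are the numbers $F(|m|^2)$, $m\in\Z^d$, where
\[
F(r^2)=(a/r)^{d/2}J_{d/2}(2\pi ar).
\]
With $e(t)=e^{2\pi it}$, its Riesz means of order $\delta\ge0$ are
\[
S_R^\delta(x)=\sum_{|m|\le R}\Big(1-\frac{|m|^2}{R^2}\Big)^{\delta}F(|m|^2)\,e(m\cdot x),
\]
and $S_R=S_R^0$ is the partial sum. Kuratsubo later showed that in higher dimensions the centre is far from being the only exception.

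\begin{prop}[\cite{K}; see also \cite{KN}]
Let $d\ge5$. Then $S_R(x)$ diverges for every $x\in\Q^d$, and tends to $f(x)$ for almost every $x$.
\end{prop}

For $d=5$ there are no other points of divergence (cf. \cite{KN}). For $d\ge6$, there remains the problem of deciding whether the series converges at a given irrational point. We treat it for the Riesz means, then for the partial sums, and we deduce the size of the divergence set.

Let $\|x\|$ be the distance from $x$ to $\Z^d$ in the maximum norm $|\cdot|_\infty$, and consider the condition
\begin{equation}\label{D}
q^{3+2\delta}\,\|qx\|^{d-5-4\delta}\longrightarrow\infty\qquad(q\to\infty,\ q\in\Z).
\end{equation}

\begin{prop}\label{riesz}
Let $d\ge6$, $0<\delta<(d-5)/4$ and $x\in\R^d$. Then $S_R^\delta(x)$ converges if and only if \eqref{D} holds, and the limit is then $f(x)$.
\end{prop}

The case $\delta=0$ involves an arithmetic function. For $t\in\Q$ and $\xi\in\Q^d$, let $G(t,\xi)$ be the mean value of the periodic function $m\mapsto e(t|m|^2+m\cdot\xi)$ on $\Z^d$. Put
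\begin{equation}\label{defw}
W_\xi(n)=\sum_{t\in\Q,\ 0<t<1}G(t,\xi)\,\frac{e(-nt)}{1-e(t)},\qquad w(\xi)=\sup_{n\in\Z}|W_\xi(n)|.
\end{equation}
The denominator of $\xi$ is the least $q\ge1$ with $q\xi\in\Z^d$. The condition which replaces \eqref{D} is
\begin{equation}\label{W}
x\notin\Q^d,\quad\text{and}\quad \frac{w(\xi)}{|x-\xi|^{(d-5)/2}}\to0\ \text{ as the denominator of $\xi$ tends to infinity.}
\end{equation}

\begin{prop}\label{sums}
Let $d\ge6$, $\delta=0$ and $x\in\R^d$.

{\rm(i)} If $S_R(x)$ converges, then \eqref{D} and \eqref{W} hold.

{\rm(ii)} If \eqref{W} holds and $x\notin\Ecal$, then $S_R(x)\to f(x)$. The set $\Ecal$, defined in \S\ref{secE}, is empty for $d=6,7$. For $d\ge8$, its Hausdorff dimension is at most $1+(d+1)(d-8)/(d-2)$.

{\rm(iii)} If $q^3\|qx\|^{d-5}/\log^2q\to\infty$, then $S_R(x)\to f(x)$.

{\rm(iv)} There exist points $x$ satisfying \eqref{D} at which $S_R(x)$ diverges.
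\end{prop}

For the partial sums, the problem is thus completely solved in dimensions $6$ and $7$. For $d\ge8$, we do not know whether \eqref{W} is sufficient on $\Ecal$. On that set, (i) and (iii) leave a logarithmic gap.

\begin{prop}\label{dim}
Let $d\ge6$ and $0\le\delta<(d-5)/4$. The set of $x\in[0,1]^d$ at which $S_R^\delta(x)$ diverges has Hausdorff dimension
\[
\frac{(d+1)(d-5-4\delta)}{d-2-2\delta},
\]
and its Hausdorff measure in this dimension is infinite.
\end{prop}

The proofs in \cite{K,KN} reduce the question to the lattice point sums $\sum_{|m|\le R}e(m\cdot x)$ and their integrals, for which they use estimates of Nov\'ak. Nov\'ak's work \cite{N1,N2} is the closest to ours. It gives, in a wide range, the exponent of growth of these sums in terms of the Diophantine exponent of $x$. The critical exponent $3/(d-5)$, and hence the value of the dimension, are within reach of those results, although we have not seen this consequence stated. An exponent of growth, however, decides nothing when the Diophantine exponent of $x$ is exactly critical. This is the case for almost every point of divergence, in the sense of the measure of Proposition~\ref{dim}. Our contribution is to treat these points, and to identify the role of $w$.

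We follow Nov\'ak in bounding a theta series on Farey arcs, and in obtaining lower bounds from its values near rational numbers. The necessary facts are recalled in \S\ref{secrem}. In \S\ref{secaux}, the geometry of numbers gives bounds without logarithmic loss for the resulting sums. Proposition~\ref{riesz} is proved in \S\ref{secriesz}. The difficulty in its necessity part is that $F$ has zeros. We multiply the series by a second oscillating factor, and show that only the constant term of the product matters. In \S\ref{secsums} we add up the contributions of all the arcs attached to one approximation $\xi$ of $x$, which produces $W_\xi$. Finally, \S\ref{secw} exhibits large values of $w$ and proves (iv).

Throughout, $d\ge6$, $0\le\delta<(d-5)/4$, and
\[
\kappa=\frac{d-5}2-2\delta,\qquad \sigma=\frac d2-1-\delta=\kappa+\frac32+\delta,\qquad \alpha=\frac\kappa\sigma .
\]
We put $\ell(y)=\log 2y$ if $\delta=0$, and $\ell(y)=1$ if $\delta>0$. Implied constants may depend on $d$, $a$, $\delta$, $x$ and on orders of differentiation.

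\section{Reminders on Gauss sums, theta series and Bessel functions}\label{secrem}

\subsection{Gauss sums and the function $w$}

The following facts result from the evaluation of quadratic Gauss sums (cf. \cite{IK}, chapter 3). If $t$ has denominator $q$, then $|G(t,\xi)|\le(2/q)^{d/2}$, and $G(t,\xi)=0$ unless $q\xi\in\Z^d$. For $k\in\Z^d$, completing the square gives
\begin{align}
|G(1/4q,k/q)|&=(2q)^{-d/2},\label{g1}\\
G(b/q,k/q)&=q^{-d/2}\quad\text{if $q$ is an odd square, $(b,q)=1$ and $q$ divides $|k|^2$.}\label{g2}
\end{align}

Let $\xi$ have denominator $q$. Only the $t$ of denominator $jq$, $j\ge1$, contribute to \eqref{defw}. For a given $j$, the moduli of their terms add up to
\begin{equation}\label{tail}
O\big((jq)^{1-d/2}\log 2jq\big).
\end{equation}
So the series converges absolutely. Its coefficient at $t=1/4q$ is at most $w(\xi)$ in modulus, and therefore
\begin{equation}\label{wb}
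q^{1-d/2}\ll w(\xi)\ll q^{1-d/2}\log 2q .
\end{equation}

\subsection{The theta series}

For $R\ge2$, let
\[
\Theta(t)=\sum_{m\in\Z^d}e^{-2\pi|m|^2/R^2}e(t|m|^2+m\cdot x).
\]
We use the Farey dissection of order $\lfloor R\rfloor$. The arc of a reduced fraction $b/q$ consists of points $b/q+u$ with $|u|\le1/qR$, and contains those with $|u|\le1/2qR$. With $z=u+i/R^2$, Poisson's formula gives
\begin{equation}\label{poisson}
\Theta(b/q+u)=(-2iz)^{-d/2}\sum_{k\in\Z^d}G(b/q,k/q)\,e\Big(-\frac{|x-k/q|^2}{4z}\Big).
\end{equation}
Put $Y=qR^2|z|$, so that $Y\asymp q+qR^2|u|$, and $Y\le\sqrt2R$ on the arc. The term of index $k$, including the factor $(-2iz)^{-d/2}$, has modulus at most
\[
R^dY^{-d/2}\exp\big(-R^2|qx-k|^2/Y^2\big).
\]
On the arc, the terms with $|qx-k|_\infty\ge\frac12$ thus contribute $O(R^{d/2})$. Moreover, setting
\[
h(q)=h_R(q)=\max(q,R\|qx\|),
\]
we have
\begin{equation}\label{arc}
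\Theta(b/q+u)\ll R^d\big(h(q)+qR^2|u|\big)^{-d/2},\qquad \int_{\text{arc}}|\Theta|\ll R^{d-2}q^{-1}h(q)^{1-d/2}.
\end{equation}

\subsection{Bessel functions}\label{secbessel}

For $y\ge1$ we have $J_\nu(y)=\Re\big(e^{iy}b_\nu(y)\big)$, where (cf. \cite{Wa}, chapter VII)
\[
b_\nu(y)=\sqrt{2/\pi y}\;e^{-i\pi(2\nu+1)/4}\big(1+O(1/y)\big),\qquad b_\nu^{(j)}(y)\ll y^{-1/2-j}.
\]
For large $r$ we may consequently write $F(r^2)=M(r)\cos\vartheta(r)$, with
\[
M(r)\asymp r^{-(d+1)/2},\qquad M^{(j)}(r)\ll r^{-(d+1)/2-j},\qquad \big(\vartheta(r)-2\pi ar\big)^{(j)}\ll r^{-j}.
\]

\section{Auxiliary results on simultaneous approximation}\label{secaux}

\subsection{Counting approximations}

For $R\ge1$, define
\[
\lambda=\lambda(R)=\min_{q\ge1}h_R(q),\qquad \Delta(R)=R^\kappa\lambda(R)^{-\sigma},\qquad \Delta^*(R)=1+\max_{1\le R'\le R}\Delta(R').
\]
These functions are continuous. Condition \eqref{D} says that
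\[
T(q)=q^{\kappa-\sigma}\|qx\|^{-\kappa}
\]
tends to $0$.

Suppose that $x\notin\Q^d$, and let $q_0=q_0(R)$ satisfy $h(q_0)=\lambda$. Dirichlet's theorem gives $\lambda=o(R)$, so $q_0\to\infty$ with $R$. Since $R\le\lambda/\|q_0x\|$ and $q_0\le\lambda$, we have
\begin{equation}\label{DT}
\Delta(R)\le T(q_0)\,(q_0/\lambda)^{3/2},\qquad \Delta(R)\,\ell(\lambda)\ll T(q_0)\,\ell(q_0).
\end{equation}

\begin{prop}\label{count}
Let $p>0$ and $L\le2R$. The number of $q\ge1$ with $h_R(q)\le L$ is $\ll_p L^p(\lambda^{-p}+R^{1-p})$.
\end{prop}
\dem
We may assume that $L\ge\lambda$. The vectors $(q,R(qx-k))$, with $(q,k)\in\Z^{d+1}$, form a lattice whose first minimum for $|\cdot|_\infty$ is $\lambda$. Its vectors of norm at most $L$ generate a sublattice $\Gamma$, of rank $r$ say, and their number is $\ll L^r/\det\Gamma$.

Minkowski's theorem gives $\det\Gamma\gg\lambda^r$. We also have $\det\Gamma\gg R^{r-1}$, because $\Gamma$ is the image of a sublattice of $\Z^{d+1}$ under a fixed invertible map followed by $\mathrm{diag}(1,R,\dots,R)$. If $r\le p$, the first bound gives $O((L/\lambda)^p)$ vectors. If $r>p$, the second gives $O(R(L/R)^p)$.\fin

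\begin{prop}\label{twosums}
For $L_0\ge\lambda$, we have
\begin{align}
R^\kappa\sum_{q\le R,\ h(q)\ge L_0}\ell(h(q))\,h(q)^{-\sigma}&\ll\Delta(R)\,\ell(L_0)\,(\lambda/L_0)^{1/4}+R^{-1/4},\label{s1}\\
R^\kappa\sum_{q\le R}q^{-1}h(q)^{1-d/2}&\ll\Delta^*(R)\,\lambda^{-1-\delta}.\label{s2}
\end{align}
\end{prop}
\dem
Note that $h(q)\le R$ for $q\le R$. For \eqref{s1}, split the range of $h(q)$ dyadically and apply Proposition~\ref{count} with $p=\sigma-\frac14$, observing that $\kappa+1-p\le-\frac14$.

For \eqref{s2}, consider the $q$ with $Q\le q<2Q$ and $L\le h(q)<2L$. Here $Q\le L\le R$ are powers of $2$, and $L>\lambda/2$. Let $R'=RQ/L$, so that $Q\le R'\le R$. These $q$ satisfy $h_{R'}(q)\le2Q$. By Proposition~\ref{count}, applied at $R'$ with $p=\sigma$, their number is $\ll Q^\sigma R'^{-\kappa}\Delta^*(R)$. They contribute
\[
\ll\Delta^*(R)\,L^{-1-\delta}(Q/L)^{1/2+\delta}
\]
to the left side of \eqref{s2}. Summing over $Q$, then over $L$, gives the result.\fin

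\subsection{The set $\Ecal$}\label{secE}

Here $\delta=0$, so that $\alpha=(d-5)/(d-2)$. Let $\Ecal$ be the set of $x$ with the following property: for every $\eps>0$ there are arbitrarily large $R$ for which the inequality
\begin{equation}\label{two}
\max(q,R|qx-k|_\infty)\le R^{\alpha+\eps}
\end{equation}
has two linearly independent solutions $(q,k)\in\Z^{d+1}$ with $q\ge1$.

\begin{prop}
The set $\Ecal$ is empty if $d\le7$. If $d\ge8$, its Hausdorff dimension is at most $1+(d+1)(d-8)/(d-2)$.
\end{prop}
\dem
We may suppose that $x\in[0,1]^d$, that $\eps$ is small and that $R$ is a power of $2$. Put $H=R^{2\alpha+2\eps-1}$, and let $\omega$ be the exterior product of two independent solutions. Writing $(q,k)=q(1,x)+(0,k-qx)$, we find, uniformly in $x$,
\[
1\le|\omega|\ll H,\qquad |(1,x)\wedge\omega|\ll H/R.
\]
If $d\le7$, then $\alpha<\frac12$, and this is impossible for large $R$.

In general, the two solutions span a rational plane of height $v\le|\omega|$, at distance $O(H/Rv)$ from $(1,x)$. For a given plane, the corresponding $x$ lie within $O(H/Rv)$ of a line, and are covered by $O(R(H/v)^{d-1})$ cubes of side $1/R$. By Schmidt's theorem \cite{Sch}, there are $O(v^{d+1})$ rational planes of height at most $v$ in $\R^{d+1}$. Hence $O(RH^{d+1})$ cubes suffice in all. Summing over $R$ and letting $\eps\to0$, we bound the dimension by $1+(d+1)(2\alpha-1)$.\fin

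\section{Proof of Proposition \ref{riesz}}\label{secriesz}

The value $\delta=0$ is allowed in this section.

\subsection{Sufficiency}

Fix a smooth function $\phi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
\gamma(s)=F(s)\,\phi(R-\sqrt s)\,e^{2\pi s/R^2},\qquad K(t)=\sum_{0\le n\le R^2}(1-n/R^2)^\delta\gamma(n)\,e(-nt).
\]

\begin{prop}\label{reduc}
If $x\notin\Z^d$, then $S_R^\delta(x)=f(x)+\int_0^1K(t)\Theta(t)\,dt+o(1)$.
\end{prop}
\dem
For $r\le R$, write
\[
(1-r^2/R^2)^\delta=(1-r^2/R^2)^\delta\phi(2r/R)+\psi(r)+(1-r^2/R^2)^\delta\phi(R-r),
\]
and split $S_R^\delta(x)$ accordingly. The third part is $\int_0^1K\Theta$. The first is the convolution of $f$ with a radial approximate identity in the Schwartz class, and tends to $f(x)$.

The function $\psi$ is smooth and supported in $[R/4,R-\frac12]$. It is bounded, and $\int|\psi^{(j)}|\ll1$ for $j\ge1$. By Poisson's formula, the second part equals $\sum_kI(|x-k|)$, where
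\[
I(y)=2\pi a^{d/2}y^{1-d/2}\int\psi(r)J_{d/2}(2\pi ar)J_{d/2-1}(2\pi yr)\,dr .
\]
By \S\ref{secbessel}, the product of the Bessel functions is the real part of a sum of two terms $e((a\pm y)r)A_\pm(r)$, with $A_\pm^{(j)}(r)\ll r^{-1-j}$ uniformly for $y\ge\|x\|$. If $y\ne a$, integration by parts gives $I(y)\ll R^{-1}|y-a|^{-d-1}$. If $y=a$, we have $\Re A_-(r)\ll r^{-2}$, since the leading phases of $b_{d/2}$ and $b_{d/2-1}$ differ by $\pi/2$. Thus $I(a)\ll1/R$, and the second part is $O(1/R)$.\fin

On $[0,R^2]$ we have $\gamma^{(j)}\ll R^{-(d+1)/2-j}$, and $\gamma(s)=0$ for $s\le R^2-2R$. Apply a smooth dyadic partition to the variable $R^2-n$. By repeated partial summation, the part of $K(t)$ where $R^2-n\asymp X$, with $1\le X\ll R$, is
\[
\ll R^{\kappa+2-d}X^{1+\delta}(1+X\|t\|)^{-j}
\]
for every $j$. The terms with $R^2-n\ll1$ are $O(R^{\kappa+2-d})$. It follows that
\[
K(t)\ll R^{\kappa+2-d}\min(R,\|t\|^{-1})^{1+\delta}.
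\]

Let $x\notin\Q^d$. On the arc of denominator $1$, \eqref{arc} gives $\Theta\ll R^{d/2}$, so this arc contributes $O(R^{-1/2})$ to $\int K\Theta$. On the other arcs, $\|t\|\ge\frac12\|b/q\|$. We have $\sum_b\|b/q\|^{-1-\delta}\ll q^{1+\delta}\ell(q)$. By \eqref{arc}, the arcs of a given denominator $q\ge2$ therefore contribute
\begin{equation}\label{oneq}
\ll R^\kappa\,\ell(h(q))\,h(q)^{-\sigma}.
\end{equation}
Now \eqref{s1} with $L_0=\lambda$, and \eqref{DT}, yield
\begin{equation}\label{upper}
S_R^\delta(x)-f(x)\ll\Delta(R)\,\ell(\lambda)+o(1)\ll T(q_0)\,\ell(q_0)+o(1).
\end{equation}
This proves the sufficiency in Proposition~\ref{riesz}, and also Proposition~\ref{sums}\,(iii).

\subsection{A test function}

Fix a smooth function $\phi_0\ge0$, not identically zero, with compact support in $(0,1/(6\sqrt d))$. For large $R$, put
\[
V(s)=2\phi_0(\sqrt s/R)\,\frac{\cos\vartheta(\sqrt s)}{M(\sqrt s)}.
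\]
Then $V$ is supported where $R^2\ll s\le R^2$, and $V^{(j)}\ll R^{(d+1)/2-j}$. We write $c_m=F(|m|^2)e(m\cdot x)$.

\begin{prop}\label{test}
Fix $\eps>0$. Let $Q\le R^{1-\eps}$ be a positive integer, and suppose that $Qt\in\Z$, $Q\xi\in\Z^d$ and $|x-\xi|_\infty\le1/R$. Then
\[
\sum_mc_mV(|m|^2)\,e(t|m|^2)=cR^dG(t,\xi)+O_\eps\big(R^{d-\kappa-1/2}\Delta^*(R)\lambda^{-1-\delta}\big),
\]
where $c\asymp1$ does not depend on $t$.
\end{prop}
\dem
We have $F(s)V(s)=\phi_0(\sqrt s/R)\big(1+\cos2\vartheta(\sqrt s)\big)$.

For the term $1$, apply Poisson's formula to the $Q$-periodic function $e(t|m|^2+m\cdot\xi)$ with the weight $\phi_0(|m|/R)e(m\cdot(x-\xi))$. The nonzero frequencies contribute $O(1)$, since $R/Q\ge R^\eps$. The zero frequency gives the main term, with
\[
c=\int_{\R^d}\phi_0(|y|)\cos\big(2\pi Ry\cdot(x-\xi)\big)\,dy.
\]
The cosine is at least $\frac12$ on the support of the integrand.

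The term $\cos2\vartheta$ gives half the sum of the two integrals $\int_\R\widehat{H_\pm}(u)\Theta(t+u)\,du$, where
\[
H_\pm(s)=\phi_0(\sqrt s/R)\,e^{2\pi s/R^2}e^{\pm2i\vartheta(\sqrt s)}.
\]
Each $H_\pm$ is the product of $e(\pm2a\sqrt s)$ and an amplitude supported in $s\asymp R^2$, whose $j$-th derivative is $O(R^{-2j})$. The second derivative test, together with two integrations by parts when $R|u|$ is large, gives
\[
\widehat{H_\pm}(u)\ll R^{3/2}(1+R|u|)^{-2}.
\]
An interval of length $1/R$ meets $O(1)$ arcs of each denominator. By \eqref{arc} and \eqref{s2}, the integral of $|\Theta|$ over it is $\ll R^{d-2-\kappa}\Delta^*(R)\lambda^{-1-\delta}$. We conclude by cutting $\R$ into such intervals.\fin

\subsection{Necessity}

\begin{prop}\label{nec}
If $S_R^\delta(x)$ converges, then \eqref{D} holds.
\end{prop}
\dem
Suppose that \eqref{D} fails. We first find a sequence of pairs $(R,q)$, with $R\to\infty$, such that
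\begin{equation}\label{peak}
R\|qx\|\le q,\qquad \Delta^*(R)\ll R^\kappa q^{-\sigma}.
\end{equation}
If $\Delta$ is bounded, then $x\notin\Q^d$. We take infinitely many $q$ with $T(q)\gg1$, and $R=q/\|qx\|$. If $\Delta$ is unbounded, we take large $R$ with $\Delta(R)=\max_{[1,R]}\Delta\ge1$, and $q$ with $h_R(q)=\lambda(R)$. Then $R\|qx\|\le q$, for otherwise a small decrease of $R$ would increase $\Delta$. So \eqref{peak} holds in both cases. It implies $\lambda\gg q$ and $q\ll R^\alpha$.

Put $g(s)=V(s)e(s/4q)$, so that $\|g^{(i)}\|_1\ll R^{(d+5)/2}q^{-i}$. Let $j=\lfloor\delta\rfloor+2$ and $\nu=j-1-\delta\in(0,1]$. For a suitable constant $C_\delta$, the fractional derivative
\[
\tilde g(s)=C_\delta\int_0^\infty v^{\nu-1}g^{(j)}(s+v)\,dv
\]
satisfies $g(n)=\int_n^\infty(s-n)^\delta\tilde g(s)\,ds$. It vanishes for $s>R^2$, and equals $-g'$ if $\delta=0$. Integrating by parts once in the range $v>q$, we get
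\[
\|\tilde g\|_1\ll q^\nu\|g^{(j)}\|_1+q^{\nu-1}\|g^{(j-1)}\|_1\ll R^{(d+5)/2}q^{-1-\delta}.
\]
Let $S$ be the limit of the Riesz means. As $g(0)=0$, we have
\[
\sum_mc_m\,g(|m|^2)=\int_0^{R^2}s^\delta\big(S^\delta_{\sqrt s}(x)-S\big)\tilde g(s)\,ds=o\big(R^{d-\kappa}q^{-1-\delta}\big).
\]

Compare this with Proposition~\ref{test}, taking $t=1/4q$, $Q=4q$, and for $\xi$ a point of $q^{-1}\Z^d$ nearest to $x$. By \eqref{g1}, we obtain
\[
R^\kappa q^{-\sigma}\ll o(1)+R^{-1/2}\Delta^*(R).
\]
Since $\Delta^*\ge1$, this contradicts \eqref{peak}.\fin

Proposition~\ref{riesz} is proved.

\subsection{Deduction of Proposition \ref{dim}}

For $\tau>1/d$, let $A(\tau)$ be the set of $x\in[0,1]^d$ such that $\|qx\|<q^{-\tau}$ for infinitely many $q$. By Jarn\'ik's theorem \cite{J}, $A(\tau)$ has Hausdorff dimension $(d+1)/(1+\tau)$, and infinite measure in this dimension.

Take $\tau=(3+2\delta)/(d-5-4\delta)$. The divergence set contains $A(\tau)$, by Proposition~\ref{nec}. It is contained in $A(\tau')$ whenever $1/d<\tau'<\tau$, by \eqref{upper}. The result follows.

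\section{Proof of Proposition \ref{sums}, (i) and (ii)}\label{secsums}

From now on $\delta=0$, so $\sigma=d/2-1\ge2$ and $\alpha=1-3/(d-2)$.

\subsection{Necessity of \eqref{W}}

Suppose that $S_R(x)$ converges. By Proposition~\ref{nec}, \eqref{D} holds. Hence $x\notin\Q^d$, and \eqref{DT} gives $\Delta(R)\to0$. In particular $\Delta^*\ll1$ and $\lambda\gg R^\alpha$.

Assume that $R^\kappa w(\xi)\gg1$ for a sequence of points $\xi$ with denominators $q\to\infty$, where $R=1/|x-\xi|_\infty$. By \eqref{wb}, $R\to\infty$ and $q\le R^{\alpha+o(1)}$. Since $h_R(q)=q$, we also have $R^\kappa q^{-\sigma}\le\Delta(R)\to0$.

Let $Q$ be the product of $q$ and the least common multiple of the positive integers up to $(\log q)/2d$. Then $Q\le q^{1+1/d}\le R^{\alpha+1/d}$ for large $q$. Let $W_\xi^Q$ be the part of the series \eqref{defw} where $Qt\in\Z$. By \eqref{tail},
\begin{equation}\label{WQ}
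W_\xi(n)-W^Q_\xi(n)\ll\sum_{j>(\log q)/2d}(jq)^{-\sigma}\log2jq\ll q^{-\sigma}=o(R^{-\kappa}).
\end{equation}

For $n_0\in\Z$, consider the sequence
\[
P(n)=\sum_{b=1}^{Q-1}\frac{e((n-n_0)b/Q)}{1-e(b/Q)}.
\]
The difference $P(n)-P(n+1)$ equals $Q-1$ if $n\equiv n_0\pmod Q$, and $-1$ otherwise. As $P$ has mean zero, $|P|\le Q$. The sequence $V(n)P(n)$ therefore has total variation $\ll R^{(d+5)/2}=R^{d-\kappa}$. Partial summation gives, uniformly in $n_0$,
\[
\sum_mc_mV(|m|^2)P(|m|^2)=o(R^{d-\kappa}).
\]
By Proposition~\ref{test}, the same sum equals
\[
cR^dW^Q_\xi(n_0)+O\big(R^{d-\kappa-1/2}\lambda^{-1}Q\log Q\big).
\]
The error is $o(R^{d-\kappa})$, because $Q/\lambda\ll R^{1/d}$. Together with \eqref{WQ}, this gives $R^\kappa w(\xi)\to0$, a contradiction. This proves (i).

\subsection{Sufficiency of \eqref{W}}

Suppose that \eqref{W} holds and that $x\notin\Ecal$. The lower bound in \eqref{wb} shows that $T(q)\to0$, and hence $\Delta(R)\to0$. We may assume that $N=R^2$ is an integer. By \eqref{upper}, it is enough to consider the $R$ for which $\Delta(R)\ge(\log R)^{-2}$. For these, \eqref{DT} shows that both $\lambda$ and $q_0$ are $R^{\alpha+o(1)}$. Let $\xi=k_0/q_0$ be the point of $q_0^{-1}\Z^d$ nearest to $x$. Its denominator is $q_0$, by the minimality of $h(q_0)$.

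Choose $0<\eps<1/d$ such that the solutions of \eqref{two} are proportional for all large $R$, and let $B=\lceil R^{\eps/2}\rceil$. The integers $q$ with $h(q)\le B\lambda$ are then exactly the $jq_0$ with $1\le j\le B$, and $h(jq_0)=j\lambda$. By \eqref{oneq} and \eqref{s1}, the arcs of all other denominators contribute $o(1)$ to $\int K\Theta$.

On an arc of denominator $q=jq_0$, two partial summations give
\[
K(b/q+u)=\gamma(N)\,\frac{e(-Nb/q)}{1-e(b/q)}\,e(-Nu)+O\big(R^{-(d+3)/2}\|b/q\|^{-2}\big).
\]
By \eqref{arc}, the error terms contribute in all
\[
\ll R^{\kappa-1}\sum_{j\le B}(j\lambda)^{1-\sigma}\le\Delta(R)B\lambda/R=o(1).
\]

Next we keep only the term $k=jk_0$ of \eqref{poisson}, and extend the integration to all $u\in\R$. For each arc, the moduli of the functions removed and added have integral $O(R^{d/2-1}/q)$. After multiplication by the main term of $K$ and summation over $b$ and $j$, the cost is $O(BR^{-3/2}\log R)$. By Proposition~\ref{reduc} and \eqref{tail}, we arrive at
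\[
S_R(x)-f(x)=\gamma(N)\,\mathcal I\cdot\big(W_\xi(N)+O(q_0^{-\sigma}B^{-1}\log R)\big)+o(1),
\]
where
\[
\mathcal I=\int_\R(-2iz)^{-d/2}e\Big(-\frac{|x-\xi|^2}{4z}-Nu\Big)du\ll R^{d-2}\big(1+R|x-\xi|\big)^{-\sigma},
\]
the last bound being obtained as in \eqref{arc}. Since $\gamma(N)\ll R^{\kappa+2-d}$ and $\sigma>\kappa$, it follows that
\[
S_R(x)-f(x)\ll w(\xi)\,|x-\xi|^{-\kappa}+o(1).
\]
The right side tends to $0$, and (ii) is proved.

\section{Large values of the function $w$}\label{secw}

Call $\xi=k/q$ \emph{isotropic} if its denominator $q>1$ divides $|k|^2$ and is the square of a product of distinct primes congruent to $5$ modulo $6$. This notion depends only on $\xi$ modulo $\Z^d$. The sum of two isotropic points with coprime denominators is isotropic.

For an odd prime $p$, the congruence $|k|^2\equiv0\pmod p$ has $\asymp p^{d-1}$ nonzero solutions, and each has $p^{d-1}$ lifts to solutions modulo $p^2$. So every $q$ of the above form occurs as the denominator of an isotropic point.

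\subsection{A lower bound}

The use of primes from a single residue class to make a sum of fractional parts large is a known device (cf. \cite{Mo}).

\begin{prop}\label{large}
If $\xi$ is isotropic with denominator $q$, then
\[
w(\xi)\ge q^{-\sigma}\Big(\frac1{12}\prod_{p\mid q}\Big(1+\frac1p\Big)-\frac14\Big).
\]
\end{prop}
\dem
By \eqref{g2}, the mean of $W_\xi$ over the class of $n$ modulo $q$ is $q^{-d/2}C(n)$, where
\[
C(n)=\sum_{b\bmod q,\ (b,q)=1}\frac{e(-nb/q)}{1-e(b/q)}.
\]
The difference $C(n)-C(n-1)$ is Ramanujan's sum $c_q(n)$. Hence
\[
C(\lfloor q/3\rfloor)-C(0)=\sum_{j\mid q}\mu(j)\frac qj\Big\lfloor\frac j3\Big\rfloor=-q\sum_{j\mid q}\frac{\mu(j)}j\Big\{\frac j3\Big\}.
\]
For squarefree $j\mid q$, we have $\{j/3\}=\frac12-\frac16\mu(j)$. The last expression is thus at least $\frac q6\prod_{p\mid q}(1+1/p)-\frac q2$. It is also at most $2q^{d/2}w(\xi)$.\fin

\subsection{Distribution of isotropic points}

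\begin{prop}\label{distr}
Let $p\equiv5\pmod6$ be prime, and let $\xi_2$ be uniformly distributed on the isotropic points of $\R^d/\Z^d$ with denominator $p^2$. The law of $\xi_2$ tends weakly to Lebesgue measure as $p\to\infty$. Moreover, if $p^2\nmid j$ and $v>0$, then
\[
\mathbb P(\|j\xi_2\|\le v)\ll v^d.
\]
\end{prop}
\dem
Write $\xi_2=k/p^2$. Given $k$ modulo $p$, the point $\xi_2$ is uniform on a coset of the group $\{u/p: u\cdot k\equiv0\pmod p\}$. A frequency $m$ which annihilates this group is a multiple of $k$ modulo $p$, so that $p$ divides $|m|^2$. The Fourier coefficients of the law therefore vanish for $0<|m|<\sqrt p$.

The point $j\xi_2$ is uniform on the $k/p^i$ such that $k\not\equiv0\pmod p$ and $p^i$ divides $|k|^2$, where $i=1$ or $2$. There are $\asymp p^{i(d-1)}$ such points. An integer $n\ge1$ has $O(n^{d/2-1})$ representations as a sum of $d$ squares. Hence the number of these points with $|k|_\infty\le vp^i$ is $\ll v^2p^i(vp^i)^{d-2}$.\fin

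\subsection{Proof of Proposition \ref{sums}, (iv)}

We work in $\R^d/\Z^d$, and no implied constant depends on $x$. Put $\tau=3/(d-5)$ and fix $\tau'$ with $1/d<\tau'<\tau$. Condition \eqref{D} reads $j^\tau\|jx\|\to\infty$.

Call an integer $j\ge1$ \emph{ordinary} for $x$ if $\|jx\|>j^{-\tau'}$. If $U$ is an open ball, call the pair $(U,Q)$ \emph{admissible} if the set $E$ of $x\in U$ for which every $j>Q$ is ordinary has positive measure. Such pairs exist, because $\sum j^{-\tau'd}$ converges.

\begin{prop}\label{step}
Let $(U,Q)$ be admissible and $A\ge1$. There exist an admissible pair $(U',Q')$, with $\overline{U'}\subset U$ and $Q'\ge Q+1$, and a rational point $\xi$ of denominator greater than $Q$, such that for all $x\in U'$:

$\bullet$ $w(\xi)>\|x-\xi\|^\kappa$;

$\bullet$ each $j$ with $Q<j\le Q'$ is ordinary for $x$, or satisfies $j^\tau\|jx\|>A$.
\end{prop}
\dem
Fix an isotropic point $\xi_1$ whose denominator $n$ satisfies
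\[
\frac1{12}\prod_{p\mid n}\Big(1+\frac1p\Big)-\frac14\ge(2A)^\kappa .
\]
Let $p\equiv5\pmod 6$ be a large prime, and take $\xi_2$ as in Proposition~\ref{distr}. Put $\xi=\xi_1+\xi_2$, $q=np^2$ and $\eta=Aq^{-1-\tau}$. Choose $y$ independently and uniformly in the set $\eta<|y|_\infty<2\eta$, and put $x=\xi+y$. Since $(1+\tau)\kappa=\sigma$, Proposition~\ref{large} gives $w(\xi)>\|x-\xi\|^\kappa$.

If $q\mid j$ and $j\eta\le1/4n$, then $j^\tau\|jx\|>j^{1+\tau}\eta\ge A$. For every other $j$ we claim, with $r=j^{-\tau'}$, that
\begin{equation}\label{prob}
\mathbb P(\|jx\|\le r)\le C_nr^d,
\end{equation}
where $C_n$ is independent of $p$. There are three cases.

$\bullet$ If $j\eta>1/4n$, then $jy$ has density $O_n(1)$ on the torus.

$\bullet$ If $j\eta\le1/4n$, $p^2\mid j$ and $q\nmid j$, then $\|jx\|\ge1/2n>r$ for large $p$.

$\bullet$ If $j\eta\le1/4n$ and $p^2\nmid j$, the event requires $\|nj\xi_2\|\le n(r+2j\eta)$. This has probability $\ll_n(r+j\eta)^d$, by Proposition~\ref{distr}. Given $\xi_2$, the event has probability $\ll\min(1,r/j\eta)^d$. The product is $\ll_nr^d$.

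Choose $Q_1>Q$ such that $C_n\sum_{j>Q_1}j^{-\tau'd}<|E|/2$. The set $U_1$ of points of $U$ for which all $j\in(Q,Q_1]$ are ordinary is open and contains $E$. By Proposition~\ref{distr}, $\mathbb P(x\in U_1)>|E|/2$ for large $p$. In view of \eqref{prob}, the following event has positive probability: $x\in U$, and every $j>Q$ is ordinary, apart perhaps from the multiples of $q$ up to $1/4n\eta$.

For some value of $\xi$, this event corresponds to a set of $x$ of positive Lebesgue measure. Take $Q'\ge\max(Q+1,1/\eta)$, and let $U'$ be a small ball centred at a density point belonging to that set. The required inequalities are strict and finite in number, so they hold throughout $U'$.\fin

Apply Proposition~\ref{step} successively with $A=1,2,3,\dots$, and let $x$ be a point common to the resulting balls. Then $x$ satisfies \eqref{D} and does not satisfy \eqref{W}. By (i), $S_R(x)$ diverges. This completes the proof of Proposition~\ref{sums}.

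\end{document}
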